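\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\N}{\mathsf{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\SO}{SO}

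\title[Local limit theorems for approximation on spheres]{Optimal almost sure estimate and local limit theorems for Diophantine approximation on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the number of rational approximations, with the Dirichlet exponent and denominator less than $\cosh T$, to a random point of the sphere $S^d$. For $d\ge3$ we show that the error term in its linear asymptotics can be matched almost surely with a non-degenerate Brownian motion up to $o(\omega(T))$ if and only if $\int^\infty\omega^{-d}<\infty$. We prove a local limit theorem in every dimension: with an Edgeworth expansion of order $d-2$ for $d\ge3$, with the normalization $\sqrt{T\log T}$ for $d=2$, and with a $1$-stable limit for $d=1$. For $d\ge3$ we also find the exact rate of convergence in Ouaggag's Central Limit Theorem, and an asymptotic formula for the upper tail that holds up to exponentially large deviations.
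\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A basic quantitative question in metric Diophantine approximation is how many pairs $(p,q)\in\bZ^m\times\mathbb N$ with $q<e^T$ satisfy $\|\alpha-p/q\|<cq^{-1-1/m}$, for a typical $\alpha\in\bR^m$. By a theorem of Schmidt \cite{Sch60}, the answer is a constant multiple of $T$, with an error $O(T^{1/2+\eps})$. For $m\ge2$ this error is known to be asymptotically Gaussian, by work of Dolgopyat, Fayad and Vinogradov \cite{DFV17} and of Bj\"orklund and Gorodnik \cite{BG19}. A weak invariance principle for the inhomogeneous problem was obtained by Li \cite{Li26}.

This paper is about the intrinsic version of the question on the unit sphere $S^d\subset\bR^{d+1}$. We fix $d\ge1$ and $c>0$, and consider
\[
\N_T(\alpha)=\N_{T,c}(\alpha):=\Big|\Big\{(p,q)\in\bZ^{d+1}\times\mathbb N:\ \frac pq\in S^d,\ q<\cosh T,\ \Big\|\alpha-\frac pq\Big\|<\frac cq\Big\}\Big|,
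\]
where the norm is Euclidean. We regard $\N_T$ as a random variable for the rotation-invariant probability measure $\bP$ on $S^d$. Kleinbock and Merrill showed that $1/q$ is the Dirichlet rate on $S^d$, and proved the following Khintchine-type theorem.

\begin{thm}[\cite{KM15}, Theorem 1.3]\label{thm:KM}
Let $\psi:\mathbb N\to(0,\infty)$ be non-increasing. The inequality $\|q\alpha-p\|<\psi(q)$ has infinitely many solutions with $p/q\in S^d$ for almost every $\alpha\in S^d$ if $\sum_q\psi(q)^d/q=\infty$, and for almost no $\alpha$ otherwise.
\end{thm}

For $d\ge2$, Alam and Ghosh \cite{AG22} proved that $\N_T/T$ converges almost surely to a constant $\sC=C_{c,d}>0$. Error terms with a power saving were found by Ouaggag \cite{Oua23}. Effective counts for more general approximating functions and varieties are due to Kelmer and Yu \cite{KY23} and to Pfitscher \cite{Pfi24,Pfi25}. The most precise result on $\N_T$ in the literature known to us, and our starting point, is the following.

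\begin{thm}[Ouaggag \cite{Oua24}]\label{thm:O}
Let $d\ge3$. Then $\N_T(\alpha)=\sC T+O_{\alpha,\eps}(T^{1/2+\eps})$ for almost every $\alpha$ and every $\eps>0$. Moreover, $(\N_T-\sC T)/\sqrt T$ converges in distribution to a centered normal law with some variance $\sigma^2\ge0$.
\end{thm}

More recently, Gorodnik and Ouaggag \cite{GO26} obtained Poisson and Weibull laws for the best approximations on $S^d$ along sparse sequences of heights. We sharpen both parts of Theorem \ref{thm:O}, and find the limit laws in the dimensions that it excludes.

\subsection{First main result: Optimal Brownian approximation of $\N_{T,c}$}

The error term in Theorem \ref{thm:O} can be identified to an accuracy well below its own size, and the best possible accuracy is given by an integral test.

\begin{thm}[first main result]\label{thm:A}
Let $d\ge3$. Then $\sigma>0$, and the following holds for every non-decreasing function $\omega:[1,\infty)\to(0,\infty)$.
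\begin{enumerate}
\item[(i)] If $\int_1^\infty\omega(T)^{-d}\,dT<\infty$, there is a standard Brownian motion $W$ on the probability space $S^d\times[0,1]$ such that, almost surely,
\[
\N_T=\sC T+\sigma W(T)+o(\omega(T)).
\]
\item[(ii)] If the integral diverges, then for every standard Brownian motion $W$ on any extension of $(S^d,\bP)$, almost surely,
\[
\limsup_{T\to\infty}\frac{|\N_T-\sC T-\sigma W(T)|}{\omega(T)}=\infty .
\]
\end{enumerate}
\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}
\item Thus the remainder $T^{1/d}(\log T)^{a}$ can be achieved exactly when $a>1/d$. Since $1/d<1/2$, the fine almost sure properties of Brownian motion, such as Kolmogorov's test for upper functions and the laws of Strassen and Chung, pass to $\N_T-\sC T$.
\item This is the accuracy of the Koml\'os--Major--Tusn\'ady approximation \cite{KMT76} for independent summands with tails of order $x^{-d}$.
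\item For $d\le2$ the fluctuations are not of Brownian size, by Theorem \ref{thm:B} below. We prove no almost sure statement in these dimensions.
\end{enumerate}
\end{remark}

\noindent\textbf{Outline of Section \ref{sec:2}.}
As in \cite{KM15,AG22,Oua24}, we read $\N_T$ along an orbit of a diagonal flow on the space of orthogonal lattices. The main step is Proposition \ref{prop:dec}. It says that the increments of $\N_T$ over blocks of length $m$ are, up to an error $O(T^2e^{-\delta m})$ in total variation, functions of consecutive pairs in an \emph{independent} sequence. To prove it we give the orbit a tiny random kick after each block. By exponential mixing the kicked orbit forgets its position within one block. On the other hand it is shadowed by a true orbit, and by homogeneity the starting point of this orbit has exactly the right distribution. Random perturbation combined with shadowing is classical in hyperbolic dynamics, see \cite{Kif88}. Theorem \ref{thm:A} then follows from an inequality of Sakhanenko and a conditioning argument which we borrow from Berkes, Liu and Wu \cite{BLW14}. The positivity of $\sigma$ is not needed for this, and is proved in Section \ref{sec:llt}.

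\subsection{Second main result: Local distribution of $\N_{T,c}$}

We next determine the measure of the set of points having exactly $k$ approximations. Let $\kappa>0$ be the mean number of primitive solutions per unit of time, defined in \eqref{eq:siegel}. For $d\ge2$ we have $\sC=\zeta(d)\kappa$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\mathrm{He}_r$ for the Hermite polynomials, so that $\mathrm{He}_r\,\varphi=(-1)^r\varphi^{(r)}$. With the principal branch of the logarithm, put
\[
J(t):=-\frac{(it)^d}{(d-1)!}\log(-it),\qquad \Psi(x):=\frac1{2\pi}\int_\bR J(t)\,e^{-itx-t^2/2}\,dt .
\]

\begin{thm}[second main result]\label{thm:B}
The following estimates hold as $T\to\infty$, uniformly in $k\in\bZ$, for every $\eps>0$.
\begin{enumerate}
\item[(i)] Let $d\ge3$, $b=\sigma\sqrt T$ and $x=(k-\sC T)/b$. There are real polynomials $\sQ_1,\dots,\sQ_{d-2}$, depending only on $c$ and $d$, such that
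\begin{align*}
b\,\bP(\N_T=k)={}&\varphi(x)\Big(1+\sum_{j=1}^{d-2}\frac{\sQ_j(x)}{T^{j/2}}\Big)\\
&+\frac{\kappa T}{b^d}\Big(\frac{\log T}{2(d-1)!}\,\mathrm{He}_d(x)\varphi(x)+\Psi(x)\Big)+O\big(T^{-\frac{d-1}2+\eps}\big).
\end{align*}
\item[(ii)] Let $d=2$. There is $\gamma\in\bR$ such that, if $b\sim\sqrt{\kappa T\log T}$ is the larger solution of $b^2=2T(\kappa\log b+\gamma)$ and $x=(k-\sC T)/b$, then
\[
b\,\bP(\N_T=k)=\varphi(x)+\frac{\Psi(x)}{2\log b}+O\big((\log T)^{-2}\big).
\]
\item[(iii)] Let $d=1$. There is $\gamma\in\bR$ such that, with $x=k/(\kappa T)-\log T-\gamma$,
\[
\kappa T\,\bP(\N_T=k)=\frac1{2\pi}\int_\bR e^{-itx-\frac\pi2|t|-it\log|t|}\,dt+O(T^{-1+\eps}).
\]
\end{enumerate}
\end{thm}

For the Central Limit Theorem of \cite{Oua24} we obtain the exact rate of convergence, and also the correction that is needed in the upper tail.

\begin{thm}\label{thm:C}
Let $d\ge3$ and $\mathsf D_T:=\sup_{\xi\in\bR}\big|\bP(\N_T<\sC T+\xi\sigma\sqrt T)-\Phi(\xi)\big|$.
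\begin{enumerate}
\item[(i)] As $T\to\infty$,
\begin{align*}
\mathsf D_T&=\frac{\kappa}{4\sqrt{2\pi}\,\sigma^3}\cdot\frac{\log T}{\sqrt T}+O\Big(\frac1{\sqrt T}\Big)&&\text{if }d=3,\\
\mathsf D_T&\sim\frac1{\sqrt T}\,\max_{x\in\bR}\Big(\frac{\varphi(x)}{2\sigma}+\Big|\int_{-\infty}^x\sQ_1\varphi\Big|\Big)&&\text{if }d\ge4 .
\end{align*}
\item[(ii)] For every $\eps>0$, uniformly in $\sqrt T\le r\le e^{(1-\eps)T}$,
\[
\bP(\N_T>\sC T+r)=(1+o(1))\Big(1-\Phi\Big(\frac r{\sigma\sqrt T}\Big)+\frac{\kappa\,(T-\log r)}{r^d}\Big).
\]
\end{enumerate}
\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}
\item On $S^2$, Theorem \ref{thm:B} shows that $(\N_T-\sC T)/\sqrt{\kappa T\log T}$ is asymptotically standard normal. On $S^1$ the count has order $T\log T$ in probability. Its limit law is the totally skewed $1$-stable law, as for sums of partial quotients of continued fractions, see \cite{Hei87}.
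\item By Theorem \ref{thm:C}(ii), the normal approximation of the upper tail has relative error $o(1)$ for $\xi\le\sqrt{(d-2)\log T}$, and this fails at $\xi=\sqrt{(d-2+\eps)\log T}$. The analogue for independent variables is Nagaev's theorem, see \cite{Nag79}. The range of $r$ is nearly the whole one, since $\N_T\ll Te^T$.
\item For general results on local limit theorems, see \cite{DN20} for hyperbolic flows and the recent preprint \cite{MLL26} for homogeneous flows. We do not use them. The observable here is integer-valued and discontinuous, has no moment of order $d$, and is averaged over a singular measure.
\end{enumerate}
\end{remark}

\noindent\textbf{Outline of Section \ref{sec:3}.}
Proposition \ref{prop:dec} expresses the characteristic function of $\N_T$ through powers of an integral operator, so that Nagaev's spectral method \cite{Nag57} applies. For frequencies away from zero we must exclude a hidden congruence for $\N_T$. We use the holonomy of the count around a closed path of stable and unstable segments, an idea familiar from \cite{KK96,Dol02}. For an explicit path of four segments, a computation in the cusp shows that the values of this holonomy generate $\bZ$. For frequencies near zero, the singular term $J$ comes from the multiples of a single very good approximation, and the mean value formula determines it exactly.

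\medskip
\noindent\textbf{Conventions.} The letters $C$ and $\delta$ denote large and small positive constants, depending only on $c$ and $d$, which may change from line to line. Implied constants may also depend on the exponents $\tau,\eps,A$. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$.

\section{Almost sure estimate for counting Diophantine approximations on spheres}\label{sec:2}

In this section we prove parts (i) and (ii) of Theorem \ref{thm:A}. Sections \ref{sec:setup}--\ref{sec:dec} are valid for all $d\ge1$.

\subsection{The counting function and the space of orthogonal lattices}\label{sec:setup}

On $\bR^{d+2}$ we use the coordinates $y=(x_1,\dots,x_d)$, $h=x_{d+2}+x_{d+1}$ and $\ell=x_{d+2}-x_{d+1}$. The positive light cone is
\[
\cV=\{(y,h,\ell):\ |y|^2=h\ell,\ h+\ell>0\}.
\]
Let $G=\SO(d+1,1)^\circ$, let $\Lambda_0=\cV\cap\bZ^{d+2}$, and let $\Gamma$ be the stabilizer of $\Lambda_0$, a non-uniform lattice in $G$. We identify $\cX=G/\Gamma$ with the set of \emph{lattices} $g\Lambda_0$, and denote its invariant probability measure by $\mu$. The set of primitive vectors of $\Lambda\in\cX$ is written $\Lambda^*$. For $t\in\bR$ and $w\in\bR^d$ we have the elements of $G$
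\begin{align*}
a_t(y,h,\ell)&=(y,\ e^{-t}h,\ e^t\ell),\\
u_w(y,h,\ell)&=(y+hw,\ h,\ \ell+2w\cdot y+|w|^2h),\\
u^-_w(y,h,\ell)&=(y+\ell w,\ h+2w\cdot y+|w|^2\ell,\ \ell).
\end{align*}
They satisfy $a_tu_wa_{-t}=u_{e^tw}$ and $a_tu^-_wa_{-t}=u^-_{e^{-t}w}$. The groups $U=\{u_w\}$ and $U^-=\{u_w^-\}$ generate $G$.

Let $K\cong\SO(d+1)$ be the subgroup fixing the last basis vector, and define $\alpha_k\in S^d$ by $k(\alpha_k,1)=(0,\dots,0,1,1)$. If $k$ is Haar distributed, $\alpha_k$ has law $\bP$. The point $k(p,q)$ satisfies $|y|^2+\ell^2=\|q\alpha_k-p\|^2$ and $h+\ell=2q$. Therefore
\begin{equation}\label{eq:dani}
\N_T(\alpha_k)=\big|\{x\in k\Lambda_0:\ |y|^2+\ell^2<c^2,\ h+\ell<2\cosh T\}\big|.
\end{equation}
The stationary counterpart of $\N_t$ is
\[
S_t(\Lambda):=|\Lambda\cap F_{[0,t)}|,\qquad\text{where}\quad F_I:=\{x\in\cV:\ |y|<c,\ \log h\in I\}.
\]
It satisfies $S_{s+t}=S_s+S_t\circ a_s$.

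We norm matrices by the Hilbert--Schmidt norm in the coordinates $(y,h,\ell)$, and put $B_\eta=\{g\in G:\|g^{\pm1}-I\|<\eta\}$. For small $\eta$, let $\nu_\eta$ be a symmetric probability measure on $B_\eta$ obtained by rescaling a fixed even bump function on the Lie algebra. Its density has derivatives of any fixed order bounded by a power of $1/\eta$. Translating $\nu_\eta$ by an element of $B_{\eta'}$ changes it by $O(\eta'/\eta)$ in total variation.

We use two standard facts about $\cX$. By reduction theory (see \cite[\S3]{KM15}),
\begin{equation}\label{eq:cusp}
\mu(\cX\setminus\cX_\eta)\ll\eta^d,\qquad\text{where}\quad\cX_\eta:=\{g\Gamma:\|g\|\le1/\eta\}.
\end{equation}
Next, the flow is exponentially mixing (see \cite[\S3]{KM99}): there are $\delta_0>0$ and an $L^2$-Sobolev norm $\mathcal S$ such that, for smooth $f_1,f_2$ with finite norms,
\begin{equation}\label{eq:mix}
\Big|\int f_1\cdot(f_2\circ a_t)\,d\mu-\int f_1\,d\mu\int f_2\,d\mu\Big|\ll e^{-\delta_0|t|}\mathcal S(f_1)\mathcal S(f_2).
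\end{equation}
In particular, for fixed $\eta$ and large $t$, the measure $\nu_\eta*\delta_{a_t}*\nu_\eta$ acts with norm at most $1/2$ on functions of mean zero in $L^2(\mu)$. Every element of its compact support is a product of boundedly many $u_w$ and $u_w^-$ with $|w|\le1$. Hence, for all $f\in L^2(\mu)$,
\begin{equation}\label{eq:gap}
\Big\|f-\int f\,d\mu\Big\|_2\ll\sup_{|w|\le1}\big(\|f\circ u_w-f\|_2+\|f\circ u_w^--f\|_2\big).
\end{equation}

\subsection{Estimates on the Siegel transform}

The Lorentz product $\frac12(h\ell'+h'\ell)-y\cdot y'$ of two non-proportional vectors $v,v'$ of a lattice is a positive integer. Call $\xi=y/h$ the \emph{slope} of $v$. For such vectors, and for distinct rational points of $S^d$, we get
\begin{equation}\label{eq:sep}
\|v\|\,\|v'\|\ge1,\qquad|\xi-\xi'|^2\ge\frac2{hh'},\qquad\Big\|\frac pq-\frac{p'}{q'}\Big\|^2\ge\frac2{qq'}.
\end{equation}
By packing, the points counted by $S_t-S_s$, or by $\N_t-\N_s$, lie on $O(t-s+1)$ rays. Similarly there are $O(Q^d)$ primitive $(p,q)\in\Lambda_0$ with $q\le Q$, and a compact subset of $\cV$ contains a bounded number of points of $\Lambda^*$. The average over $\cX$ of the counting measure of $\Lambda^*$ is therefore a non-zero $G$-invariant Radon measure on $\cV$. We call it $\vol$; it is a multiple of $dy\,dh/h$. Thus
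\begin{equation}\label{eq:siegel}
\int_\cX\sum_{v\in\Lambda^*}f(v)\,d\mu(\Lambda)=\int_\cV f\,d\!\vol,\qquad\text{and we set}\quad\kappa:=\vol(F_{[0,1)}).
\end{equation}
Since $\vol$ is homogeneous of degree $d$, we have $\int S_t\,d\mu=\zeta(d)\kappa t$ for $d\ge2$. From now on $\sC$ stands for $\zeta(d)\kappa$; our results show that this is the constant of \cite{AG22}. Also by homogeneity,
\begin{equation}\label{eq:short}
\mu(\{\Lambda:\ \Lambda\text{ has a vector of norm}\le r\})\ll r^d .
\end{equation}

\begin{lem}\label{lem:bd}
For $0<s\le1$ and $0<\eta\le1$, let
\[
\partial_{s,\eta}:=\{|y|<c+\eta,\ -\eta\le\log h<s+\eta\}\setminus\{|y|<c-\eta,\ \eta\le\log h<s-\eta\}.
\]
The set of lattices which meet $\partial_{s,\eta}$ has measure $O(\eta^{1/2})$.
\end{lem}

\begin{proof}
The set $\partial_{s,\eta}$ is uniformly bounded and has volume $O(\eta)$. Suppose it contains $nv$ with $v\in\Lambda^*$. By \eqref{eq:siegel}, the values $n\le1/\eta$ account for measure $O(\eta\sum_{n\le1/\eta}n^{-d})$. By \eqref{eq:short}, the others account for measure $O(\eta^d)$.
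\end{proof}

The next lemma says that large values of the count come from a single ray. It is a form of Sullivan's quasi-independence estimate \cite{Sul82}.

\begin{lem}\label{lem:mom}
Let $L\ge1$ and $0<\tau<d$. Let $Z$ be either $S_L$ on $(\cX,\mu)$ or $\N_L$ on $(S^d,\bP)$, and let $n_1\ge n_2\ge\dots$ be the contributions of the different rays to $Z$. Then
\begin{equation}\label{eq:mom}
\bE\sum_jn_j^\tau\ll L,\qquad\bE\sum_{j\ne j'}(n_jn_{j'})^\tau\ll L^2,\qquad\bE Z^\tau\ll L^{d+1}.
\end{equation}
For $Z=S_L$ we also have $\bE|\{j:n_j\ge r\}|\ll Lr^{-d}$ for all $r\ge1$ and, if $d\ge2$,
\begin{equation}\label{eq:tail}
\mu(S_L>r)\ll Lr^{-d}\qquad\text{for }r\ge L^{d+2}.
\end{equation}
\end{lem}

\begin{proof}
Consider points $\xi_v$ of $\bR^d$ or $S^d$ with weights $0<h_v<e^L$, such that $|\xi_v-\xi_{v'}|^2\ge2/(h_vh_{v'})$ for $v\ne v'$. Put $\rho_v=\min(1,1/h_v)$ and
\[
f_v(w)=(h_v|w-\xi_v|)^{-\tau}\,\mathbf 1\{|w-\xi_v|<c\rho_v\},
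\]
so that $\int f_v\asymp h_v^{-\tau}\rho_v^{d-\tau}$. We claim that
\begin{equation}\label{eq:qi}
\sum_{v'\ne v,\ h_{v'}\ge h_v}\int f_vf_{v'}\ll L\int f_v .
\end{equation}
For a non-zero term, $r=|\xi_v-\xi_{v'}|$ satisfies $1/h_{v'}\le r<2c\rho_v$. So $h_{v'}$ lies in one of $O(L)$ ranges $[H,2H)$ with $H\gg1$. The region $|w-\xi_v|\ge r/2$ contributes $O((h_vr)^{-\tau}H^{-d})$ to $\int f_vf_{v'}$. The complementary region contributes only if $r\asymp1/H$. In that case $f_{v'}\ll1$ on it, and we get the same bound. For fixed $H$ the points $\xi_{v'}$ are $(2H)^{-1}$-separated from each other and from $\xi_v$. Comparison with an integral gives $\sum_{v'}H^{-d}r^{-\tau}\ll\rho_v^{d-\tau}$, and \eqref{eq:qi} follows.

On the sphere take $\xi_v=p/q$ and $h_v=q$, for primitive $v=(p,q)$. The ray of $v$ contributes at most $cf_v(\alpha)^{1/\tau}$, and $\sum_v\int f_v\ll\sum_vq^{-d}\ll L$. With \eqref{eq:qi} this gives the first two bounds.

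On $\cX$, the ray of a primitive $v$ contributes at most $cf(v)^{1/\tau}$, where
\[
f(v)=|y|^{-\tau}\,\mathbf 1\{|y|<c\min(1,h),\ h<e^L\}.
\]
Since $\int f\,d\!\vol\ll L$, the first bound follows. For the second, replace $\Lambda$ by $u_{-w}\Lambda$ and average over $|w|\le1$. We have $f(u_{-w}v)=f_v(w)$, where $\xi_v$ is the slope and $h_v$ the $h$-coordinate of $v$, and only slopes $|\xi_v|\le1+c$ matter. By \eqref{eq:sep} and \eqref{eq:qi},
\[
\bE\sum_{v\ne v'}f(v)f(v')\ll L\int_{|w|\le1+2c}\bE\sum_vf(u_{-w}v)\,dw\ll L^2 .
\]
In both cases the third bound follows from $Z\ll Ln_1$.

If the ray of $v$ contributes at least $r\in\mathbb N$ to $S_L$, then $|y|<c\min(1/r,h)$ and $h<e^L/r$. This region has volume $O(Lr^{-d})$. Finally $S_L\le n_1+CLn_2$, so the choice $2\tau=d+1$ gives $\mu(S_L>r)\ll Lr^{-d}+L^2(L/r)^{d+1}$, which is \eqref{eq:tail}.
\end{proof}

\subsection{Decoupling the increments}\label{sec:dec}

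Let $m$ be a large real number and $\eta=e^{-\delta_1m}$, where $\delta_1\in(0,1/4)$ is fixed below. Given $z\in\cX$ and $t\ge m$, choose $g,g'$ independently with law $\nu_\eta$, and set
\begin{equation}\label{eq:step}
Y=S_t(gz),\qquad z'=g'a_tgz .
\end{equation}
Let $\cQ_t(z,z';\cdot)$ be a version, defined for all $(z,z')$, of the conditional law of $Y$ given $z'$.

Let $p_z$ be the density of $gz$ with respect to $\mu$. As $\nu_\eta$ is symmetric, $p_z(x)=p_x(z)$. So $z'$ has density
\[
r_t(z,z')=\int_\cX p_z(x)\,p_{z'}(a_tx)\,d\mu(x).
\]
For $z\in\cX_\eta$, the function $p_z$ is the periodization of a translate of the density of $\nu_\eta$. The number of overlapping terms is at most the number of elements of $\Gamma$ of norm $O(\eta^{-2})$. Hence $\mathcal S(p_z)\ll\eta^{-C}$. By \eqref{eq:mix}, we can fix $\delta_1$ so small that $r_t=1+O(\eta)$ on $\cX_\eta\times\cX_\eta$. With \eqref{eq:cusp} we obtain
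\begin{equation}\label{eq:forget}
\int|r_t(z,z')-1|\,d\mu(z')\ll\eta\quad(z\in\cX_\eta),\qquad\iint|r_t-1|\,d\mu\,d\mu\ll\eta .
\end{equation}

\begin{prop}\label{prop:dec}
Let $0=t_0<\dots<t_n=T$ with $t_j-t_{j-1}\ge m$. Let $z_0,\dots,z_n$ be independent with law $\mu$. Given these points, let $Y_1,\dots,Y_n$ be independent, $Y_j$ having law $\cQ_{t_j-t_{j-1}}(z_{j-1},z_j;\cdot)$.
\begin{enumerate}
\item[(a)] The laws of $(S_{t_j}-S_{t_{j-1}})_{1\le j\le n}$ and $(Y_j)_{1\le j\le n}$ differ by $O(T^2e^{-\delta m})$ in total variation.
\item[(b)] The same holds for $\big((\N_t)_{t\le t_1},\ \N_{t_2}-\N_{t_1},\dots,\N_{t_n}-\N_{t_{n-1}}\big)$, if $Y_1$ is replaced by a random path whose conditional law depends only on $z_1$, $t_1$ and $m$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $n\eta$ is small. In case (a) let $\hat z_0$ have law $\mu$. In case (b) let $\hat z_0=k\Lambda_0$, with $k$ Haar distributed in $K$. With independent \emph{kicks} $g_j,g_j'$ of law $\nu_\eta$, define
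\[
x_j=g_j\hat z_j,\qquad\hat z_{j+1}=g'_{j+1}a_{t_{j+1}-t_j}x_j,\qquad\hat Y_{j+1}=S_{t_{j+1}-t_j}(x_j).
\]
The kicked orbit is $x(t)=a_{t-t_j}x_j$ for $t_j\le t<t_{j+1}$.

\emph{Step 1: shadowing.} Let $P^-$ be the product of $U^-$ and the centralizer of $\{a_t\}$. For $b\in P^-$ and $s\ge0$, conjugation by $a_s$ multiplies each non-zero entry of $b-I$ by $1$, $e^{-s}$ or $e^{-2s}$. So $\|a_sba_{-s}-I\|\le\|b-I\|$. We construct $b_j\in P^-$ and $w_j\in\bR^d$, \emph{depending only on the kicks}, with
\[
x_j=b_ja_{t_j}u_{w_j}\hat z_0,\quad\|b_j-I\|\ll(j+1)\eta,\quad|w_0|\ll\eta,\quad|w_j-w_{j-1}|\ll\eta e^{-t_j}.
\]
The product map $P^-\times U\to G$ is a diffeomorphism near the identity. First write $g_0=b_0u_{w_0}$. Given $b_j$, put $\tilde b=a_{t_{j+1}-t_j}b_ja_{t_j-t_{j+1}}$ and write $g_{j+1}g'_{j+1}\tilde b=b_{j+1}u_w$. Then $\|b_{j+1}-\tilde b\|+|w|\ll\eta$, and we take $w_{j+1}=w_j+e^{-t_{j+1}}w$.

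By the Iwasawa decomposition, $u_w=b(w)k(w)$ with $b(w)\in P^-$ and $k(w)\in K$ smooth in $w$ and trivial at $w=0$. Put $k_*=k(w_{n-1})$. For $t_j\le t<t_{j+1}$ we have $e^t|w_j-w_{n-1}|\ll\eta$, so that
\begin{equation}\label{eq:shadow}
x(t)=(a_{t-t_j}b_ja_{t_j-t})\,u_{e^t(w_j-w_{n-1})}\,\big(a_tb(w_{n-1})a_{-t}\big)\,a_tk_*\hat z_0\in B_{Cn\eta}\,a_tk_*\hat z_0 .
\end{equation}
The element $k_*$ is independent of the starting point. Hence $k_*\hat z_0$ has law exactly $\mu$ in case (a), and $\alpha_{k_*k}$ has law exactly $\bP$ in case (b). We evaluate the true counts at this point.

\emph{Step 2: the counts agree.} Cut the blocks into $O(T)$ intervals $[s,s')$ of length at most one, omitting the first block in case (b). The kicked count on $[s,s')$ is $|x(s)\cap F_{[0,s'-s)}|$. The true count is $|a_sk_*\hat z_0\cap E|$, where $E=F_{[0,s'-s)}$ in case (a). In case (b), by \eqref{eq:dani},
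\[
E=\{|y|^2+e^{-2s}\ell^2<c^2,\ \ 1+e^{-2s}\le h+e^{-2s}\ell<e^{s'-s}+e^{-s'-s}\},
\]
and on this set $h\ge1/2$ and $\ell\ll1$, since $s\ge m$. By \eqref{eq:shadow} the two counts agree unless $x(s)$ meets $\partial_{s'-s,\,Cn\eta}$. The law of $x(s)$ is within $O(\eta)$ of $\mu$, by \eqref{eq:forget} and the invariance of $\mu$. Lemma \ref{lem:bd} bounds the probability of any disagreement by $O(T(n\eta)^{1/2})$.

In case (b) we redefine $\hat Y_1$ as the path $(\N_t(\alpha_{k(w_0)k}))_{t\le t_1}$, which depends only on $k$ and $g_0$. The points $\alpha_{k(w_0)k}$ and $\alpha_{k_*k}$ are at distance $O(\eta e^{-t_1})$. So $\hat Y_1$ is the true path unless $\alpha_{k_*k}$ lies this close to the boundary of a cap $\{\|\alpha-p/q\|<c/q\}$ with $q<e^{t_1}$. This has probability
\[
\ll\sum_{(p,q)\in\Lambda_0,\ q<e^{t_1}}\eta e^{-t_1}q^{1-d}\le\eta\sum_{(p,q)\in\Lambda_0,\ q<e^{t_1}}q^{-d}\ll\eta t_1^2 .
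\]

\emph{Step 3: independence.} For $j\ge1$, and also for $j=0$ in case (a), the law of $(\hat z_{j+1},\hat Y_{j+1})$ given all previous $\hat z$ and $\hat Y$ is
\[
r_t(\hat z_j,z')\,d\mu(z')\,\cQ_t(\hat z_j,z';\cdot),\qquad t=t_{j+1}-t_j .
\]
In case (b), first replace the law of $\hat z_1$ by $\mu$, keeping the conditional law of $\hat Y_1$ given $\hat z_1$. Then, in both cases, replace the factors $r_t$ by $1$, one at a time from left to right. By \eqref{eq:forget} each replacement costs $O(\eta)$. The result is the law of $(Y_j)$.
\end{proof}

We call $(Y_j)$ the \emph{model}. Each $Y_j$ can be realized as a function of $z_{j-1}$, $z_j$ and an independent uniform variable of its own.

\subsection{The variance}

Let $d\ge3$. By Lemma \ref{lem:mom}, $S_1\in L^{5/2}(\mu)$. Lemma \ref{lem:bd} and H\"older's inequality give $\|S_1\circ g-S_1\|_2\ll\eta^\delta$ for $g\in B_\eta$ and any small $\eta$. So smoothing $S_1$ by $\nu_\eta$ changes it by $O(\eta^\delta)$ in $L^2$, and produces a function of Sobolev norm $O(\eta^{-C})$. By \eqref{eq:mix} it follows that $\Cov(S_1,S_1\circ a_j)\ll e^{-\delta|j|}$. Hence, for integers $m\ge1$,
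\begin{equation}\label{eq:var}
\Var S_{2m}-\Var S_m=m\sigma^2+O(e^{-\delta m}),\qquad\text{where}\quad\sigma^2:=\sum_{j\in\bZ}\Cov(S_1,S_1\circ a_j)\ge0 .
\end{equation}
We take this as the definition of $\sigma$. By Theorem \ref{thm:A}(i) it agrees with the constant in Theorem \ref{thm:O}.

\subsection{Proof of the almost sure estimate}

We use the following theorem of Sakhanenko \cite{Sak85}; see also \cite{Sha95}.

\begin{thm}\label{thm:sak}
Let $r>2$, and let $\xi_1,\dots,\xi_n$ be independent centered variables with finite $r$-th moments. They can be coupled with independent centered Gaussian variables $\xi_j'$, with $\Var\xi'_j=\Var\xi_j$, so that
\[
\bE\max_{l\le n}\Big|\sum_{j\le l}(\xi_j-\xi_j')\Big|^r\le C_r\sum_{j\le n}\bE|\xi_j|^r,
\]
where $C_r$ depends only on $r$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
As $\sum_i2^i\omega(2^i)^{-d}<\infty$, there are $R_i=o(\omega(2^i))$ with $R_i\le2^i$ and $\sum_i2^iR_i^{-d}<\infty$. Replace $R_i$ by $\inf_{j\ge i}2^{-(j-i)/(2d)}R_j$. The new series is at most $\sum_j2^jR_j^{-d}\sum_{i\le j}2^{-(j-i)/2}$, so it still converges. Now $R_{i+1}\ge2^{1/(2d)}R_i$, and so $\sum_{j\le i}R_j\ll R_i$.

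Fix a large $i$ and write $T=2^i$, $R=R_i$, so that $T^{1/d}\le R\le T$. We shall construct a Brownian motion $W_i$ on $[0,T]$ from $(\N_t)_{t\le2T}$ and fresh randomness. It will be independent of $(\N_t)_{t\le T}$ and satisfy
\begin{equation}\label{eq:dyadic}
\bP\Big(\sup_{t\le T}|\N_{T+t}-\N_T-\sC t-\sigma W_i(t)|>CR\Big)\ll TR^{-d}.
\end{equation}
The $W_i$ are then mutually independent. Their concatenation, completed arbitrarily on an initial interval, proves (i) by the Borel--Cantelli lemma.

\emph{Step 1: passing to the model.} Let $m=i^2$. Divide $[0,2T]$ into $[0,T]$, a \emph{gap} of length in $[m,4m)$, and $3n$ blocks of length $m$. In the model the last $3n$ variables are independent of the first. Apply Proposition \ref{prop:dec}(b) and take a maximal coupling conditionally on $(\N_t)_{t\le T}$. After renumbering, we get model variables $Y_1,\dots,Y_{3n}$ with points $z_0,\dots,z_{3n}$, all independent of $(\N_t)_{t\le T}$. Outside an event of negligible probability, the $Y_j$ are the increments of $\N$ over the last $3n$ blocks.

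By Proposition \ref{prop:dec} and \eqref{eq:tail}, all these increments and the increment over the gap are at most $R$, except with probability $O(TR^{-d})$. Put $\bar Y_j=\min(Y_j,R)$ and $\xi_j=\bar Y_j-\bE\bar Y_j$, and define $\sigma_i^2$ by $m\sigma_i^2=\Var(\xi_1+\xi_2)-\Var\xi_1$. Up to a negligible error, $(Y_1,Y_2)$ has the law of $(S_m,S_m\circ a_m)$. Integrating \eqref{eq:tail} and using \eqref{eq:var} we find
\begin{equation}\label{eq:trunc}
\bE\bar Y_j=\sC m+O(mR^{1-d}),\qquad\bE|\xi_j|^{d+1}\ll mR,\qquad\sigma_i^2=\sigma^2+O(R^{2-d}).
\end{equation}
The accumulated error in the means is $O(TR^{1-d})=O(R)$.

\emph{Step 2: conditioning.} Let $\Xi_l=\xi_{3l-2}+\xi_{3l-1}+\xi_{3l}$. Given $z_0,z_3,\dots,z_{3n}$, these sums are independent. The middle term is independent of the conditioning, and the two outer terms are conditionally independent. Hence the conditional mean and variance of $\Xi_l$ have the form
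\[
e_+(z_{3l-3})+e_-(z_{3l})\qquad\text{and}\qquad v_+(z_{3l-3})+v_-(z_{3l}),
\]
with $e_\pm$ centered. As $\inf v_++\inf v_-\ge0$, we can move a constant from one function to the other so that $v_\pm\ge0$.

Apply Theorem \ref{thm:sak} conditionally, with $r=d+1$, and split each Gaussian variable into two independent ones. We obtain independent standard normal variables $Z_l^\pm$, independent of $(z_{3l})_l$, such that $\zeta_l^\pm:=e_\pm(z_{3l})+v_\pm(z_{3l})^{1/2}Z_l^\pm$ satisfy
\[
\bE\max_{l'\le n}\Big|\sum_{l=1}^{l'}(\Xi_l-\zeta^+_{l-1}-\zeta^-_l)\Big|^{d+1}\ll nmR\le TR .
\]
By Jensen's inequality $\bE|\zeta_l^\pm|^{d+1}\ll mR$. So the same bound holds with $\zeta_{l-1}^++\zeta_l^-$ replaced by $\zeta_l:=\zeta_l^++\zeta_l^-$, as this changes each partial sum by two terms.

The variables $\zeta_l$ are independent, identically distributed and centered. The partial sums of $\Xi_l$ and of $\zeta_{l-1}^++\zeta_l^-$ have equal conditional means and variances, hence equal variances. Comparing the sums of two terms and of one term gives $\Var\zeta_l=3m\sigma_i^2$. We apply Theorem \ref{thm:sak} once more, now to $(\zeta_l)$. The resulting Gaussian variables can be written as the increments of $\sigma_iW_i$ over the triples of blocks, for a Brownian motion $W_i$. By Markov's inequality, their partial sums stay within $R$ of those of $\Xi_l$, except with probability $O(TR^{-d})$.

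\emph{Step 3: conclusion.} By \eqref{eq:trunc}, $(\sigma_i-\sigma)^2\le|\sigma_i^2-\sigma^2|\ll R^{2-d}$. Doob's inequality gives $|\sigma_i-\sigma|\sup|W_i|\le R$, except with probability $O(TR^{-d})$. Inside the gap or a triple of blocks, $\N_t$ varies by at most $3R$, by monotonicity. The probability that $W_i$ varies by more than $R$ on one of these intervals is negligible. This proves \eqref{eq:dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
We may replace $\omega$ by $\max(\omega,T^{1/d})$, since $\sum_i\min(2^i\omega(2^i)^{-d},1)$ still diverges. Fix $M\in\mathbb N$ and put $n(q)=M\omega(2\log q)$ for $q\ge2$. By Theorem \ref{thm:KM}, almost every $\alpha$ has infinitely many solutions of $q^{-1/2}\le\|q\alpha-p\|<c/n(q)$. For such a solution define $t$ by $\cosh t=qn(q)$. Since $n(q)<c\sqrt q$, we have $t\le2\log q$ when $q$ is large. The multiples $j(p,q)$ with $n(q)/2\le j<n(q)$ are counted by $\N_t$ and not by $\N_{t-1}$. Hence $\N_t-\N_{t-1}\ge M\omega(t)/2-1$.

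Almost surely $\sC+\sigma|W(t)-W(t-1)|=o(t^{1/d})$. So, for large $q$, at one of the times $t-1$ and $t$ the error of approximation is at least $M\omega(t)/5$. As $M$ is arbitrary, (ii) follows.
\end{proof}

\section{Local limit theorems for counting Diophantine approximations on spheres}\label{sec:3}

In this section we prove Theorems \ref{thm:B} and \ref{thm:C}, and the positivity of $\sigma$. Unless stated otherwise, $d\ge1$.

\subsection{The transfer operator}

We study the characteristic functions
\[
\chi_t(\theta)=\bE\,e^{i\theta\N_t},\qquad\psi_t(\theta)=\int e^{i\theta S_t}\,d\mu .
\]
For large $m$, let $\cK_\theta$ be the operator on $L^2(\mu)$ with kernel $\int e^{i\theta Y}\cQ_m(z,z';dY)$. This kernel is bounded by $1$, and $\cK_0$ is the orthogonal projection on the constants. Let $t=m+nm+s$ with $s\in[m,2m)$. By Proposition \ref{prop:dec},
\begin{equation}\label{eq:op}
\chi_t(\theta)=\int f\cdot\cK_\theta^nf'\,d\mu+O(t^2e^{-\delta m}).
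\end{equation}
Here $f$ and $f'$ are the conditional characteristic functions of the first and last blocks. They are bounded by $1$ and do not depend on $n$. The same formula holds for $\psi_t$, with another $f$.

\subsection{Frequencies away from zero}

Let $F^+=\{|y|<c,\ h\ge1\}$ and $F^-=\{|y|<c,\ h<1\}$. For $|w|\le2$ define
\[
\Delta_w^+(\Lambda)=\sum_{v\in\Lambda}\big(\mathbf 1_{F^+}(u_w^-v)-\mathbf 1_{F^+}(v)\big),\qquad
\Delta_w^-(\Lambda)=\sum_{v\in\Lambda}\big(\mathbf 1_{F^-}(u_wv)-\mathbf 1_{F^-}(v)\big).
\]
If exactly one of $v$ and $u_w^-v$ lies in $F_{[s,s+1)}$, with $s$ large, then $a_sv\in\partial_{1,Ce^{-s}}$. The same holds for $u_w$ at negative times. Summing Lemma \ref{lem:bd} over unit intervals, we see that both sums have finitely many non-zero terms almost everywhere. We also see that, outside a set of measure $O(e^{-t/2})$,
\begin{equation}\label{eq:hol}
\Delta_w^+=S_t\circ u_w^--S_t,\qquad\Delta_w^-=S_t\circ a_{-t}\circ u_w-S_t\circ a_{-t}.
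\end{equation}

Let $e_1$ be the first basis vector of $\bR^d$, and put $u=u_{e_1}$ and $u^-=u^-_{-2e_1}$. The product $u^-u$ fixes $y_2,\dots,y_d$ and acts by
\[
(y_1,h,\ell)\mapsto(-3y_1-h-2\ell,\ 4y_1+h+4\ell,\ 2y_1+h+\ell).
\]
This map is an involution. So $g_0=I$, $g_1=u$, $g_2=u^-u$, $g_3=uu^-u$ are the corners of a closed path: $u^-g_3=g_0$. The holonomy around this path is
\begin{equation}\label{eq:Delta}
\Delta:=-\Delta^-_{e_1}+\Delta^+_{-2e_1}\circ g_1-\Delta^-_{e_1}\circ g_2+\Delta^+_{-2e_1}\circ g_3 .
\end{equation}
Collecting the terms at each corner gives
\[
\Delta(\Lambda)=\sum_{v\in\Lambda}D(v),\qquad D(v):=\sum_{j=0}^3(-1)^j\,\mathbf 1\{|y(g_jv)|<c\}.
\]

\begin{lem}\label{lem:aper}
For $|\theta|\le\pi$ we have $\|e^{i\theta\Delta}-1\|_2\gg|\theta|$.
\end{lem}

\begin{proof}
We show that for each integer $n\ge2$ we have $\Delta\equiv1\pmod n$ on a set of positive measure. Then $1$ is an integer combination of finitely many values $k_1,\dots,k_r$, each taken by $\Delta$ with positive probability. So $|e^{i\theta}-1|\ll\sum_j|e^{i\theta k_j}-1|$, which gives the lemma. We use lattices with a vector of norm about $1/R$, where $R$ is large.

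\emph{Step 1: the ray of the short vector.} At the point $x=(e_1,1,1)$ the numbers $|y(g_jx)|$ are $1,2,6,3$. Choose a bounded neighborhood $\mathcal O$ of this point in $\cV\cap\{h=1\}$ on which the numbers $\beta_j=c/|y(g_jx)|$ are finite and $\beta_0>\max(\beta_1,\beta_2,\beta_3)$. For $x\in\mathcal O$ and $s>0$,
\[
D_x(s):=\sum_{l\ge1}D(lx/s)=\sum_{j=0}^3(-1)^j\lceil s\beta_j\rceil .
\]
If $s_0$ is slightly larger than $1/\beta_0$, then no $s_0\beta_j$ is an integer and $D_x(s_0)=2-1+1-1=1$. Thus $D_x(s)\equiv1\pmod n$ whenever $(s-s_0)(\beta_j)_j$ is close enough to $0$ in $(\bR/n\bZ)^4$. A linear flow on a torus returns near its starting point with bounded gaps. So for each $x$ these $s$ fill a proportion of $[R,2R]$ with positive lower limit. In the coordinates $x/s$ we have $dy\,dh/h=s^{-d-1}\,d\xi\,ds$. By Fatou's lemma, the set
\[
A_R=\{x/s:\ x\in\mathcal O,\ R\le s\le2R,\ D_x(s)\equiv1\ (\mathrm{mod}\ n)\}
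\]
has volume $\gg_nR^{-d}$ for large $R$.

If $\Lambda^*$ meets $A_R$, then by \eqref{eq:sep} all points of $\Lambda$ on the other rays have norm $\gg R$. In particular $\Lambda^*$ meets $A_R$ only once. By \eqref{eq:siegel}, the set $\Omega_R$ of such lattices has measure $\gg_nR^{-d}$.

\emph{Step 2: the other rays.} Let $\cE_R^+$ be the set of lattices having a point with $h\ge R$ and $c-C_1/h\le|y|<c$, where $C_1$ is a large constant. Define $\cE_R^-$ in the same way with $\ell$ in place of $h$.

Suppose that $v\in\Lambda$, $\|v\|\gg R$ and $D(v)\ne0$. Then $v$ contributes to one of the four terms of \eqref{eq:Delta}. If this is a term $\Delta^+$, two of the points $g_jv$, say $x\in F^+$ and $x'\notin F^+$, differ by $(u^-)^{\pm1}$. Here $\ell(x)\ll1/h(x)$ and $h(x)\gg R$. So $h(x')=h(x)+O(1)\ge1$, which forces $|y(x')|\ge c$, while $y(x')=y(x)+O(1/h(x))$. Hence some $g_j\Lambda$ lies in $\cE^+_{\delta R}$. If it is a term $\Delta^-$, then $x\in F^-$ and $x'\notin F^-$ have the same $h$, and $h\ll1/\ell(x)$ with $\ell(x)\gg R$. In the same way some $g_j\Lambda$ lies in $\cE^-_{\delta R}$.

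We claim that for \emph{every} lattice $\Lambda$,
\begin{equation}\label{eq:leaf}
\operatorname{Leb}\{|w|\le1:\ u_w\Lambda\in\cE_R^+\}\ll R^{-1/2}.
\end{equation}
A point of $\Lambda$ with $h\in[H,2H)$ and slope $\xi$ accounts for a shell of values of $w$. This shell has measure $O(H^{-d-1})$ and lies in the ball of radius $c/H$ about $-\xi$. By \eqref{eq:sep}, only $O(H^d)$ rays matter. A ray whose primitive vector has $h\ge\sqrt H$ carries $O(\sqrt H)$ such points, so these rays contribute $O(H^{-1/2})$ in total. There are $O(H^{d/2})$ other rays, each contributing $O(H^{-d})$. Summing over $H=2^jR$ gives \eqref{eq:leaf}. The same bound holds for $\cE_R^-$ and $u_w^-$.

By \eqref{eq:leaf}, \eqref{eq:short} and the invariance of $\mu$, the lattices in $\cE^\pm_{\delta R}$ having a vector of norm $O(1/R)$ form a set of measure $O(R^{-d-1/2})$. Hence $\Delta\equiv1\pmod n$ on $\Omega_R$ outside a set of measure $O(R^{-d-1/2})$. For large $R$ this is less than $\mu(\Omega_R)$.
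\end{proof}

\begin{prop}\label{prop:norm}
For $|\theta|\le\pi$ we have $\|\cK_\theta\|\le1-\delta\theta^2+O(e^{-\delta m})$.
\end{prop}

\begin{proof}
We may assume that $\|\cK_\theta\|=1-\beta\ge1/2$. The operator is compact, so there are unit vectors with $\cK_\theta f_2=(1-\beta)f_1$ and $\cK_\theta^*f_1=(1-\beta)f_2$. Since the kernel is bounded by $1$, we have $|f_1|,|f_2|\le2$. Put $\tilde f_j(x)=\int f_j(gx)\,d\nu_\eta(g)$, with $\eta=e^{-\delta_1m}$. Consider \eqref{eq:step} with $t=m$ and $z$ of law $\mu$. Then $gz$ has law $\mu$ and is independent of $g$. So \eqref{eq:forget} gives
\[
1-\beta=\bE\big[\overline{f_1(z)}\,e^{i\theta Y}f_2(z')\big]+O(\eta)=\int H_+\overline{H_-}\,d\mu+O(\eta),
\]
where
\[
H_+=e^{i\theta S_{m/2}}\cdot(\tilde f_2\circ a_{m/2}),\qquad H_-=(e^{-i\theta S_{m/2}}\tilde f_1)\circ a_{-m/2}.
\]
Let $\epsilon=\sqrt\beta+e^{-\delta m}$, and let $\approx$ denote equality up to $O(\epsilon)$ in $L^2(\mu)$. Since $\|H_\pm\|_2\le1$, we have $H_+\approx H_-$ and $\|H_+\|_2\ge1/3$.

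Translation by an element of $B_{Ce^{-m/2}}$ changes $\tilde f_j$ uniformly by $O(e^{-m/2}/\eta)=O(e^{-m/4})$. With \eqref{eq:hol} this gives $H_+\circ u_w^-\approx e^{i\theta\Delta_w^+}H_+$ and $H_-\circ u_w\approx e^{-i\theta\Delta_w^-}H_-$. Therefore $H=H_+$ satisfies both relations
\[
H\circ u_w^-\approx e^{i\theta\Delta_w^+}H,\qquad H\circ u_w\approx e^{-i\theta\Delta_w^-}H\qquad(|w|\le2).
\]
By \eqref{eq:gap}, $|H|\approx a$ for a constant $a$, and $a\ge1/4$ unless $\epsilon\gg1$. Applying the two relations in turn around the closed path gives $H\approx e^{i\theta\Delta}H$. Hence $\|e^{i\theta\Delta}-1\|_2\ll\epsilon$. By Lemma \ref{lem:aper}, $\theta^2\ll\beta+e^{-\delta m}$.
\end{proof}

Taking $m=(\log T)^2$ in \eqref{eq:op}, we obtain the following.

\begin{cor}\label{cor:large}
For every $\eps>0$, $\chi_T(\theta)$ is negligible uniformly in $T^{-1/2+\eps}\le|\theta|\le\pi$.
\end{cor}

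\subsection{Frequencies near zero}

\begin{prop}\label{prop:small}
There are real polynomials $\sP$ and $\sB$ without constant term, of degrees at most $d$ and $d-1$, such that for all $A>0$, small $\eps>0$ and $|\theta|\le T^{-1/3}$,
\[
\chi_T(\theta)=\exp\Big(T\sP(i\theta)+\kappa TJ(\theta)+\sB(i\theta)+O\big(T^\eps(1+T|\theta|)|\theta|^{d-\eps}\big)\Big)+O(T^{-A}).
\]
Moreover $\sP'(0)=\sC$ if $d\ge2$, and $\sP''(0)=\sigma^2$ if $d\ge3$.
\end{prop}

\begin{proof}
Let $L$ be large and $|\theta|\le L^{-C}$. Since $|e^{ix}-1|\le2|x|^{1/2}$, Lemma \ref{lem:mom} shows that $\chi_t$ and $\psi_t$ are within $1/10$ of $1$ for $t\le10L$. Define
\[
\lambda_L=L^{-1}(\log\psi_{2L}-\log\psi_L),\qquad\beta_L=\log\chi_L-L\lambda_L .
\]

\emph{Step 1: the logarithms are nearly affine in time.} Let $m_0=\sqrt L/4$ and $m\in[m_0,2m_0]$. The Hilbert--Schmidt norm of $\cK_\theta-\cK_0$ is at most $\|e^{i\theta Y_1}-1\|_2$, where $Y_1$ is a model variable for a block of length $m$. By Proposition \ref{prop:dec}(a) and Lemma \ref{lem:mom}, this is at most $1/10$. Integrate the resolvent over the circles $|z|=1/2$ and $|z-1|=1/4$. We get $\cK_\theta^n=\varrho_m^n\Pi+O(2^{-n})$, with a rank one projection $\Pi$ and an eigenvalue satisfying $|\varrho_m-1|<1/4$ and $|\varrho_m|\le1$. For $t\ge L\ge4m^2$, the exponent in \eqref{eq:op} is at least $m$. Therefore
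\begin{equation}\label{eq:mult}
\chi_{t+nm}=\varrho_m^n\chi_t+O\big((t+nm)^2e^{-\delta m}\big)\qquad(t\ge L,\ n\ge0),
\end{equation}
and the same holds for $\psi$, with the same $\varrho_m$.

Let $f(t)$ be $\log\chi_t$ or $\log\psi_t$, and let $\simeq$ denote equality up to $O(e^{-\delta\sqrt L})$. Then $f(t+m)-f(t)\simeq\log\varrho_m$ for $t\in[L,9L]$. For $s\in[0,L]$, the number $s+m_0$ is a sum of $O(L)$ elements of $[m_0,2m_0]$. So there is a function $I(s)$, the same for both choices of $f$, with $f(t+s)-f(t)\simeq I(s)$ for $t\in[L,7L]$. The identity
\[
\int_L^{2L}(f(t+s)-f(t))\,dt=\int_L^{L+s}(f(t+L)-f(t))\,dt
\]
gives $I(s)\simeq sI(L)/L\simeq s\lambda_L$. We conclude that $\log\varrho_m\simeq m\lambda_L$ and
\begin{equation}\label{eq:aff}
\log\chi_t\simeq t\lambda_L+\beta_L,\qquad\log\psi_t\simeq\log\psi_L+(t-L)\lambda_L\qquad(L\le t\le8L).
\end{equation}

\emph{Step 2: expansion at scale $L$.} We claim that
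\begin{equation}\label{eq:exp}
\begin{aligned}
\lambda_L&=\sP_L(i\theta)+\kappa J(\theta)+O(L^C|\theta|^{d+1-\eps}+e^{-\delta L}),\\
\beta_L&=\sB_L(i\theta)+O(L^C|\theta|^{d-\eps}),
\end{aligned}
\end{equation}
with $\deg\sP_L\le d$ and $\deg\sB_L\le d-1$. All polynomials in this step are real, have no constant term, and have coefficients $O(L^C)$. By \eqref{eq:mom} and Taylor's formula, each of $\chi_L-1$, $\psi_L-1$ and $\psi_{2L}-1$ is a polynomial in $i\theta$ of degree less than $d$, up to $O(L^C|\theta|^{d-\eps})$. This gives the second line.

For the first line let $t\in\{L,2L\}$, write $S_t=\sum_jn_j$ as in Lemma \ref{lem:mom}, and put $\mathcal R(x)=e^{ix}-\sum_{r=0}^d(ix)^r/r!$. Then
\begin{equation}\label{eq:split}
e^{i\theta S_t}-1=\sum_j(e^{i\theta n_j}-1)+\sum_{r=2}^d\frac{(i\theta)^r}{r!}\Big(S_t^r-\sum_jn_j^r\Big)+\Big(\mathcal R(\theta S_t)-\sum_j\mathcal R(\theta n_j)\Big).
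\end{equation}
For $2\le r\le d$ we have $0\le S_t^r-\sum n_j^r\ll L^C(n_1n_2)^{d-1}$. So the middle term integrates to a polynomial, by \eqref{eq:mom}. For the last term we use, for $|x'|\le|x|$,
\[
|\mathcal R(x+x')-\mathcal R(x)-\mathcal R(x')|\ll|x|^{d-\eps/2}|x'|^{1-\eps/2}.
\]
If $d\ge2$ this follows from $|\mathcal R''(x)|\ll|x|^{d-1-\eps}$. If $d=1$ the left side equals $|e^{ix}-1||e^{ix'}-1|$, and the bound is clear. We add the $O(L)$ rays one at a time in decreasing order. The last term of \eqref{eq:split} is then $O(L^C|\theta|^{d+1-\eps}(n_1n_2)^{d-\eps/2})$, and its integral is $O(L^C|\theta|^{d+1-\eps})$ by \eqref{eq:mom}.

It remains to integrate the first term. Let $V_t(r)$ be the set of $v\in\cV$ having at least $r$ positive integer multiples in $F_{[0,t)}$, and let $M=\lfloor e^{L/2}\rfloor$. By Lemma \ref{lem:mom}, replacing $n_j$ by $\min(n_j,M)$ changes the integral by $O(LM^{-d})$. By \eqref{eq:siegel} the integral then becomes
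\[
\sum_{r\le M}(e^{ir\theta}-e^{i(r-1)\theta})\vol V_t(r).
\]
Let $r\le M$. If $h<1$, the first $r$ multiples of $v$ with $h$-coordinate at least $1$ have $h$-coordinate less than $r+1<e^L$. So $V_L(r)$ and $V_{2L}(r)$ agree on $\{h<1\}$. If $h\ge1$, then $v\in V_t(r)$ exactly when $|y|<c/r$ and $h<e^t/r$. Hence
\[
\vol V_{2L}(r)-\vol V_L(r)=\kappa Lr^{-d}.
\]
By partial summation we can extend the sum over $r$ to infinity. The first term of \eqref{eq:split} thus contributes $\kappa L(1-e^{-i\theta})\operatorname{Li}_d(e^{i\theta})+O(e^{-\delta L})$ to $\psi_{2L}-\psi_L$. Classically, $\operatorname{Li}_d(e^s)+\frac{s^{d-1}}{(d-1)!}\log(-s)$ is analytic at $s=0$, with real Taylor coefficients. Altogether,
\[
\psi_{2L}-\psi_L=(\text{polynomial in }i\theta)+\kappa LJ(\theta)+O(L^C|\theta|^{d+1-\eps}+e^{-\delta L}).
\]
Now expand $L\lambda_L=\log(1+(\psi_{2L}-\psi_L)/\psi_L)$. Apart from $\kappa LJ$ itself and the errors already displayed, each non-polynomial term is the product of a factor $O(L^C|\theta|^{d-\eps})$ and a factor $O(L^C|\theta|^{1-\eps})$. As $\eps$ is arbitrary, \eqref{eq:exp} follows.

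\emph{Step 3: convergence.} Let $L\le L'\le2L$. By \eqref{eq:aff}, $\lambda_{L'}\simeq\lambda_L$ and $\beta_{L'}\simeq\beta_L$. Take $\rho=e^{-\delta'\sqrt L}$ with $\delta'$ small enough, and use \eqref{eq:exp} on $|\theta|\le\rho$. There $\sP_{L'}-\sP_L=O(L^C\rho^{d+1/2})$ and $\sB_{L'}-\sB_L=O(L^C\rho^{d-1/2})$. So the coefficients of both differences are $O(L^C\rho^{1/2})$. Hence $\sP_L$ and $\sB_L$ converge to polynomials $\sP$ and $\sB$, at the rate $O(e^{-\delta\sqrt L})$.

Given $T$, take $L=(\log T)^3$, so that $e^{-\delta\sqrt L}$ is negligible. Write $T=t+nm_0$ with $t\in[L,2L]$. The formula for $\chi_T$ follows from \eqref{eq:mult}, \eqref{eq:aff} and \eqref{eq:exp}.

Finally, if $d\ge3$, Taylor's formula gives
\[
L\lambda_L=i\theta\sC L-\tfrac12\theta^2(\Var S_{2L}-\Var S_L)+O(L^C|\theta|^{5/2}).
\]
Compare this with \eqref{eq:exp} on $|\theta|\le\rho$ and let $L\to\infty$ through integers. By \eqref{eq:var} we get $\sP'(0)=\sC$ and $\sP''(0)=\sigma^2$. If $d=2$, the first-order Taylor formula gives $\sP'(0)=\sC$ in the same way.
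\end{proof}

\subsection{Proof of the local limit theorems}\label{sec:llt}

\begin{proof}[Proof that $\sigma>0$]
Let $d\ge3$. If $\sigma=0$, Proposition \ref{prop:small} gives $|\chi_T(T^{-2/5})|\to1$. This contradicts Corollary \ref{cor:large}. The proof of Theorem \ref{thm:A} is now complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $b=\kappa T$ if $d=1$. In all three cases we use
\[
b\,\bP(\N_T=k)=\frac1{2\pi}\int_{-\pi b}^{\pi b}\chi_T(t/b)e^{-ikt/b}\,dt,\qquad
J(t/b)=b^{-d}\Big(J(t)+\frac{(it)^d\log b}{(d-1)!}\Big).
\]
Let $\eps$ be small. The range $|t|>T^\eps$ is negligible. For $d\ge2$ this is Corollary \ref{cor:large}. For $d=1$ the corollary covers $|t/b|\ge T^{-1/3}$. In the remaining range we use Proposition \ref{prop:small}, where $\operatorname{Re}J(\theta)=-\pi|\theta|/2$ and the error in the exponent is $o(T|\theta|)$. From now on $|t|\le T^\eps$, and we omit negligible terms.

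(i) By Proposition \ref{prop:small} there are real polynomials $p_j$, independent of $T$ and vanishing at $0$, such that $\chi_T(t/b)e^{-it\sC T/b}$ equals
\[
\exp\Big(-\frac{t^2}2+\sum_{j=1}^{d-2}\frac{p_j(it)}{T^{j/2}}+\frac{\kappa T}{b^d}\Big(J(t)+\frac{(it)^d\log T}{2(d-1)!}\Big)+O\big(T^{-\frac{d-1}2+C\eps}\big)\Big).
\]
Keep the factor $e^{-t^2/2}$ and expand the rest of the exponential. Since $Tb^{-d}\asymp T^{-(d-2)/2}$, every product of the third term with a small term is absorbed in the error. The inverse Fourier transform of $(it)^re^{-t^2/2}$ is $\mathrm{He}_r\,\varphi$. This gives (i), with $\int\sQ_j\varphi=0$.

(ii) Write $\sP(s)=\sC s+\gamma s^2$. By the choice of $b$,
\[
\chi_T(t/b)e^{-it\sC T/b}=\exp\big(-t^2/2+\kappa Tb^{-2}J(t)+O(T^{-1/2+C\eps})\big),
\]
and $\kappa Tb^{-2}=(2\log b)^{-1}+O((\log T)^{-2})$. As $\operatorname{Re}J(t)=t^2\log|t|$, the real part of the second term is at most $t^2/4$. So the exponential equals $e^{-t^2/2}(1+J(t)/(2\log b))$, up to $O((\log T)^{-2}(1+|J(t)|^2)e^{-t^2/4})$. This gives (ii).

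(iii) With $\gamma=\log\kappa+\sP'(0)/\kappa$ we have
\[
\chi_T(t/b)e^{-it(\log T+\gamma)}=\exp\big(J(t)+O(T^{-1+C\eps})\big).
\]
Since $J(t)=-\frac\pi2|t|-it\log|t|$, this gives (iii).
\end{proof}

\subsection{Rate and range of the Central Limit Theorem}

Let $d\ge3$ and $b=\sigma\sqrt T$. The function $J$ is the Fourier transform of a tempered distribution which, away from the origin, equals $d\cdot x^{-d-1}\mathbf 1\{x>0\}$. The function $\Psi$ is the convolution of this distribution with $\varphi$. Hence $\Psi$ and its derivatives are $O((1+|x|)^{-d-1})$, $\int\Psi=J(0)=0$, and
\begin{equation}\label{eq:Psi}
\Psi(x)\sim d\cdot x^{-d-1}\qquad(x\to+\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
Let $\mathcal G(x)$ be the main term in Theorem \ref{thm:B}(i). Then $\int\mathcal G=1$, $\int|\mathcal G''|\ll1$ and $\int_{|x|>T^{1/4}}|\mathcal G|\ll T^{-1}$. Sum the local theorem over the integers $k$ with $|x|\le T^{1/4}$, using the midpoint rule. These integers carry all but $O(T^{-2/3})$ of the mass. Partial sums give, uniformly in $k$,
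\[
\bP(\N_T\le k)=\int_{-\infty}^{x+1/(2b)}\mathcal G+O(T^{-2/3}),\qquad
\bP(\N_T<k)=\int_{-\infty}^{x-1/(2b)}\mathcal G+O(T^{-2/3}).
\]
The quantity $\mathsf D_T$ is the supremum over $k$ of the distances from these two probabilities to $\Phi(x)$. If $d=3$, both differences are
\[
-\frac{\kappa\log T}{4\sigma^3\sqrt T}(x^2-1)\varphi(x)+O(T^{-1/2}),
\]
and the maximum of $|x^2-1|\varphi(x)$ is $\varphi(0)$. If $d\ge4$, they are
\[
T^{-1/2}\Big(\int_{-\infty}^x\sQ_1\varphi\pm\frac{\varphi(x)}{2\sigma}\Big)+O(T^{-2/3}).
\]
The admissible values of $x$ have spacing $1/b$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
Fix a small $\eta>0$, and suppose first that $r\ge T^{1/2+\eta}$. Write $\N_T=\sum_jn_j$ as in Lemma \ref{lem:mom}.

\emph{Step 1: one ray is responsible.} We claim that
\begin{equation}\label{eq:onejump}
\N_T=\sC T+n_1+O(r/\log T)\quad\text{outside an event of probability }o(Tr^{-d}).
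\end{equation}
Let $R=r^{9/10}$. By \eqref{eq:mom} with $\tau$ close to $d$, we have $\bP(n_2>R)\ll T^2R^{-2\tau}=o(Tr^{-d})$, because $T\le r^2$ and $9d/5>d+2$. So we may assume $n_2\le R$. Then $\N_T=n_1+O(TR)$, which proves \eqref{eq:onejump} when $r\ge T^{20}$.

When $r<T^{20}$, cut $[0,T]$ into blocks with lengths in $[m,2m]$, where $m=(\log T)^2$. In each block, the rays other than the first contribute at most $R'=CmR$ in total. The points on the first ray span a time $\log n_1+O(1)$. Outside an event of negligible probability they therefore lie in at most two blocks. Hence $\N_T=n_1+\overline{\N}+O(R')$, where $\overline{\N}$ is the sum of $\min(\text{increment},R')$ over the blocks other than the first.

We replace $\overline{\N}$ by its model from Proposition \ref{prop:dec}. By \eqref{eq:tail}, its mean is $\sC T+O(m+TR^{1-d})=\sC T+O(r^{1/5})$. The even terms are independent, and so are the odd terms. They are bounded by $R'$, and their variances sum to $O(Tm^C)$. By Bernstein's inequality, a deviation of size $r/\log T$ has probability $O(\exp(-T^{\eta'}))$ for some $\eta'>0$. This proves \eqref{eq:onejump}.

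\emph{Step 2: the law of $n_1$.} A cap of radius $\rho$ has measure $s_d\rho^d(1+O(\rho^2))$, for a constant $s_d$. Put $\Sigma(Q)=s_dc^d\sum q^{-d}$, the sum being over primitive $(p,q)\in\Lambda_0$ with $q<Q$. The ray of such a vector contributes at least $l\in\mathbb N$ exactly when $\|q\alpha-p\|<c/l$ and $lq<\cosh T$. Thus
\[
\bE|\{j:n_j\ge l\}|=l^{-d}\big(\Sigma(l^{-1}\cosh T)+O(1)\big).
\]
Since $\Sigma(Q)-\Sigma(Q/l)\ll\log2l$, summing over $l$ gives $\bE\N_T=\zeta(d)\Sigma(e^T)+O(1)$. On the other hand $\bE\N_T=\sC T+O(1)$. This follows from Proposition \ref{prop:small} at $\theta=T^{-C}$, together with $\bE\N_T^2\ll T^{d+1}$. Hence $\Sigma(Q)=\kappa\log Q+O(1)$. By Bonferroni's inequality and \eqref{eq:mom}, for $l\sim r$,
\[
\bP(n_1\ge l)=l^{-d}\big(\kappa(T-\log l)+O(1)\big)+O(T^2l^{-2\tau})\sim\kappa(T-\log r)r^{-d}.
\]
With \eqref{eq:onejump} this proves (ii) for $r\ge T^{1/2+\eta}$, where the Gaussian term is of smaller order.

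\emph{Step 3: the range $\sqrt T\le r<T^{1/2+\eta}$.} If $\eta$ is small enough, Theorem \ref{thm:B}(i) gives, uniformly in $1/\sigma\le x\le T^{2\eta}$,
\[
b\,\bP(\N_T=k)=(1+o(1))\big(\varphi(x)+d\kappa Tb^{-d}x^{-d-1}\big).
\]
Indeed, $\varphi(x)$ dominates all other terms when $x\le(\log T)^{1/4}$, and for larger $x$ we use \eqref{eq:Psi}. We sum this over $r/b<x\le T^{2\eta}$. By the case already proved, the remaining values of $k$ have total probability $o(Tr^{-d})$. This gives (ii).
\end{proof}

\begin{thebibliography}{BLW14}

\bibitem[AG22]{AG22} M. Alam and A. Ghosh, \emph{Quantitative rational approximation on spheres}, Selecta Math. 28 (2022), Paper No. 86.

\bibitem[BLW14]{BLW14} I. Berkes, W. Liu and W. B. Wu, \emph{Koml\'os--Major--Tusn\'ady approximation under dependence}, Ann. Probab. 42 (2014).

\bibitem[BG19]{BG19} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. 374 (2019).

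\bibitem[Dol02]{Dol02} D. Dolgopyat, \emph{On mixing properties of compact group extensions of hyperbolic systems}, Israel J. Math. 130 (2002).

\bibitem[DFV17]{DFV17} D. Dolgopyat, B. Fayad and I. Vinogradov, \emph{Central limit theorems for simultaneous Diophantine approximations}, J. \'Ec. polytech. Math. 4 (2017).

\bibitem[DN20]{DN20} D. Dolgopyat and P. N\'andori, \emph{On mixing and the local central limit theorem for hyperbolic flows}, Ergodic Theory Dynam. Systems 40 (2020).

\bibitem[GO26]{GO26} A. Gorodnik and Z. Ouaggag, \emph{Extreme value laws for intrinsic Diophantine approximation on spheres}, arXiv:2609.21036.

\bibitem[Hei87]{Hei87} L. Heinrich, \emph{Rates of convergence in stable limit theorems for sums of exponentially $\psi$-mixing random variables with an application to metric theory of continued fractions}, Math. Nachr. 131 (1987).

\bibitem[KK96]{KK96} A. Katok and A. Kononenko, \emph{Cocycles' stability for partially hyperbolic systems}, Math. Res. Lett. 3 (1996).

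\bibitem[KY23]{KY23} D. Kelmer and S. Yu, \emph{Second moment of the light-cone Siegel transform and applications}, Adv. Math. 432 (2023).

\bibitem[Kif88]{Kif88} Yu. Kifer, \emph{Random perturbations of dynamical systems}, Birkh\"auser, 1988.

\bibitem[KM99]{KM99} D. Kleinbock and G. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999).

\bibitem[KM15]{KM15} D. Kleinbock and K. Merrill, \emph{Rational approximation on spheres}, Israel J. Math. 209 (2015).

\bibitem[KMT76]{KMT76} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. II}, Z. Wahrsch. Verw. Gebiete 34 (1976).

\bibitem[Li26]{Li26} S. Li, \emph{The invariance principle for inhomogeneous Diophantine approximations}, arXiv:2606.31008.

\bibitem[MLL26]{MLL26} \emph{Mixing local limit theorems and Edgeworth expansions for algebraic automorphisms and homogeneous flows}, preprint, arXiv:2612.28054.

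\bibitem[Nag57]{Nag57} S. V. Nagaev, \emph{Some limit theorems for stationary Markov chains}, Theory Probab. Appl. 2 (1957).

\bibitem[Nag79]{Nag79} S. V. Nagaev, \emph{Large deviations of sums of independent random variables}, Ann. Probab. 7 (1979).

\bibitem[Oua23]{Oua23} Z. Ouaggag, \emph{Effective rational approximation on spheres}, J. Number Theory 249 (2023).

\bibitem[Oua24]{Oua24} Z. Ouaggag, \emph{Effective estimate and Central Limit Theorem for Diophantine approximation on spheres}, arXiv:2409.02970.

\bibitem[Pfi24]{Pfi24} R. Pfitscher, \emph{Counting rational approximations on rank one flag varieties}, arXiv:2410.16508.

\bibitem[Pfi25]{Pfi25} R. Pfitscher, \emph{Integrability of Siegel transforms and an application}, arXiv:2511.15568.

\bibitem[Sak85]{Sak85} A. I. Sakhanenko, \emph{Estimates in an invariance principle}, Trudy Inst. Mat. (Novosibirsk) 5 (1985).

\bibitem[Sch60]{Sch60} W. M. Schmidt, \emph{A metrical theorem in diophantine approximation}, Canad. J. Math. 12 (1960).

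\bibitem[Sha95]{Sha95} Q.-M. Shao, \emph{Strong approximation theorems for independent random variables and their applications}, J. Multivariate Anal. 52 (1995).

\bibitem[Sul82]{Sul82} D. Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. 149 (1982).

\end{thebibliography}

\end{document}
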